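\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newtheorem{remark}{Remark}
\numberwithin{remark}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Implicit maximum-principle-satisfying DG schemes]{Implicit maximum-principle-satisfying DG schemes of arbitrary order, without limiters, for convection-diffusion problems with anisotropic diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that implicit direct discontinuous Galerkin (DDG) schemes for nonlinear, uniformly parabolic convection-diffusion equations satisfy the maximum principle at every point, with no limiter and no flux correction. This holds for every polynomial degree, in every dimension $d$, and on all quasi-uniform simplicial or rectangular meshes. With backward Euler time stepping and a small mesh P\'eclet number, any time steps $\tau\ge\mu_0h^2$ may be used, and the bounds hold at every time level $n\ge d/2$. Examples show that neither the lower bound on $\tau$ nor the threshold $d/2$ can be removed. We also construct extrapolated backward Euler methods of arbitrarily high order that keep the bounds at every level for $\mu_0h^2\le\tau\le\tau_0$. This answers, for uniformly parabolic problems, a question of Yu and Liu on implicit versions of their third order schemes. The proofs rest on two-sided estimates for the discrete heat kernel.
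\end{abstract}

\maketitle

\section{Introduction}
We study discontinuous Galerkin (DG) approximations of the problem
\begin{equation}\label{md}
\left\{
\begin{array}{ll}
M(x)\partial_tu+\nabla\cdot f(u)=\nabla\cdot(A(x,u)\nabla u), & x\in\Omega,\ t>0,\\
u(0,x)=u_0(x), & x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^d$ is a box with periodic boundary conditions. The weight $M$ is positive, $f$ is the convective flux, and the tensor $A$ is symmetric and positive definite. Heat conduction in a heterogeneous body and the Fokker--Planck equation can both be written in this form. The solution obeys the maximum principle
\[
c_1\le u_0\le c_2\quad\Longrightarrow\quad c_1\le u(t,\cdot)\le c_2\quad\text{for all }t>0,
\]
and a scheme with the same property is called maximum-principle-satisfying (MPS).

Yu and Liu \cite{YL19} obtained third order MPS schemes for \eqref{md} from the direct DG (DDG) method of \cite{LY10}. Their theorem concerns quadratic elements on rectangular meshes with $d\le2$, and flux parameters with $\frac18\le\beta_1\le\frac14$ and $\beta_0$ sufficiently large. It says that a forward Euler step of length $\tau\le Ch^2$ keeps the weighted cell averages in $[c_1,c_2]$, provided the solution lies in this interval on a test set. A scaling limiter must then be applied after each stage. They identify the time step restriction as a main cost of the method and ask for an extension to implicit schemes. We show that implicit stepping removes this restriction, and that it also removes the limiter and the restrictions on the degree, the dimension, the shape of the cells and $\beta_1$.

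\subsection{Related work}
Explicit MPS schemes of high order mostly follow Zhang and Shu \cite{ZS10}: one bounds the cell averages and then limits the polynomials. For diffusion, linear DDG fluxes give third order in this way \cite{LY14,CHY16,YL19}. Higher order has been reached with nonlinear fluxes \cite{Zh17,CLY24,LWY25}.

For implicit schemes of high order, the bounds are usually imposed as constraints. Van der Vegt, Xia and Xu \cite{VXX19} add them to the algebraic system. Lee, Lee and Liu \cite{LLL26} analyze backward Euler DG followed by a global limiter for the cell averages. Shen and Wang \cite{SW26} treat semilinear problems by backward differentiation formulas of order up to five, followed by a global constrained projection.

Unconstrained schemes are known to be MPS in special situations. These include linear elements under angle conditions \cite{Fu73,LH13} and a fourth order scheme on uniform grids \cite{HZ23}. Lower bounds on $\tau$ occur in those works, and also in the theorem of Qin and Shu \cite{QS18} on cell averages for one dimensional transport. See \cite{TW08} for the failure of positivity without time discretization, and \cite{LP17} for discrete Green's functions of linear elements in the plane. We know of no earlier maximum principle for an unmodified DG scheme of arbitrary degree on general meshes.

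\subsection{Present investigation}
Let $k$ be the polynomial degree, and let $\cL$ bound the Lipschitz constants of $M$, $f$ and the numerical convective flux. We prove the following, with constants $\mu_0$ independent of $h$ and of the data $u_0$.
\begin{enumerate}
\item The backward Euler DDG scheme satisfies $c_1\le u_h^n\le c_2$ everywhere for all $n\ge d/2$, if
\[
\tau\ge\mu_0h^2\quad\text{and}\quad\cL h\le1/\mu_0
\]
(Theorem \ref{thBE}). For $d\le2$ this covers every step.
\item For every odd $p\ge3$ there is an extrapolated backward Euler method of order $p$ for which the bounds hold at every step and in every dimension, if
\[
\tau\ge\mu_0h^2\quad\text{and}\quad\cL^2\tau\le1/\mu_0
\]
(Theorem \ref{thHO}). For smooth linear problems the error is $O(h^{k+1}+\tau^p)$, so $\tau\simeq h$ and $p\ge k+1$ give order $k+1$ (Theorem \ref{thErr}).
\item The conditions $\tau\ge\mu_0h^2$ and $n\ge d/2$ cannot be dropped (Theorem \ref{thSharp}).
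\end{enumerate}

The matrices of these schemes have no useful sign pattern, and we do not look for one. At scales much larger than $h$, discrete solutions are close to solutions of a scalar parabolic equation with measurable coefficients. The Nash--Moser theory \cite{Na58,Mo64} then shows that the discrete heat kernel is positive on the diffusive scale, and that its negative tail is small. A long backward Euler step is a geometric average of such kernels. The main point is that this average has an exponential tail which absorbs all the negative tails.

Several ideas are borrowed. We use the compactness method of Avellaneda and Lin \cite{AL87}, the div-curl argument of Murat and Tartar \cite{MT97}, and the exponential weights of Davies \cite{Da87}. Inverse positivity is obtained from a factorization, in the spirit of Lorenz \cite{Lo77}. Discrete H\"older estimates for linear elements under angle conditions are proved in \cite{DSS21}; Lemma \ref{lemHolder} needs no such condition.

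The results have limits. The constants come from compactness and are not explicit. The mesh must be quasi-uniform, and $A$ must be uniformly positive definite, whereas \cite{YL19} allows some degenerate tensors. The error estimate is proved for linear equations only. No computations are reported.

\subsection{Organization of the paper}
Section \ref{secBE} treats the backward Euler scheme, first for linear problems and then for \eqref{md}. Section \ref{secHO} gives the schemes of high order in time. The counterexamples are in Section \ref{secSharp}, and Section \ref{secEnd} concludes. The two basic kernel estimates are proved in the appendices.

\section{MPS schemes with backward Euler time stepping}\label{secBE}

\subsection{The DDG scheme}
Fix $\kappa\ge1$ and $k\ge1$. The mesh is conforming and consists of simplices or rectangular boxes. Each cell $K$ has diameter at most $h$ and contains a ball of radius $h/\kappa$. The space $V_h$ consists of the functions that belong to $P^k$ on each cell; on boxes $Q^k$ may be used instead. We assume that
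\[
\kappa^{-1}\le M\le\kappa,\qquad \kappa^{-1}I\le A(x,u)\le\kappa I,
\]
and that $A$ is continuous on $\overline K\times\R$ for each cell. It may jump across faces. We write $dm=M\,dx$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(dm)$.

A face $F$ has a unit normal $\nu$ pointing from a cell $K^-$ to a cell $K^+$. Put $[v]=v^+-v^-$ and $\{v\}=\frac12(v^++v^-)$. The DDG flux is
\[
\widehat{\nabla v}=\{\nabla v\}+\Big(\frac{\beta_0}{h_F}[v]+\beta_1h_F[\partial_\nu^2v]\Big)\nu,\qquad h/\kappa\le h_F\le h .
\]
The convective flux $\hat f(v^-,v^+)$ is any Lipschitz function with $\hat f(v,v)=f(v)\cdot\nu$. Let $\cL$ bound the Lipschitz constants of $M$, $f$ and $\hat f$. Coefficients given only for $u\in[c_1,c_2]$ are extended by truncating their arguments. Define
\begin{align*}
a(w;u,v)&=\sum_K\int_KA(x,w)\nabla u\cdot\nabla v\,dx\\
&\qquad+\sum_F\int_F\{A(x,w)\}\nu\cdot\big(\widehat{\nabla u}\,[v]+\{\nabla v\}[u]\big)\,ds,\\
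b(u;v)&=-\sum_K\int_Kf(u)\cdot\nabla v\,dx-\sum_F\int_F\hat f(u^-,u^+)[v]\,ds .
\end{align*}
The scheme is to find $u_h^n\in V_h$ such that
\begin{equation}\label{BE}
(u_h^n-u_h^{n-1},v)+\tau_n\big(a(u_h^n;u_h^n,v)+b(u_h^n;v)\big)=0\qquad\forall v\in V_h .
\end{equation}
We set $u_h^0=u_0$, which amounts to starting from the weighted $L^2$ projection of $u_0$. On rectangles the diffusive discretization is that of \cite{YL19}.

Let $\omega_F=K^-\cup K^+$, and put
\[
|v|_F=\sup_{\omega_F}|v|,\qquad o_F(v)=\osc_{\omega_F}v .
\]
Dividing each cell integral equally among the faces of the cell, we write $a(w;\cdot,\cdot)=\sum_Fa_F$. We take $\beta_1$ arbitrary and $\beta_0$ so large that, for all $w$,
\begin{equation}\label{aF}
|a_F(u,v)|\le Ch^{d-2}o_F(u)o_F(v),\qquad a_F(v,v)\ge ch^{d-2}o_F(v)^2 .
\end{equation}
The first bound always holds, by inverse inequalities. The second holds once $\beta_0$ exceeds a constant depending on $d,k,\kappa,\beta_1$. Indeed, with $X=\|\nabla v\|_{L^2(K^-)}+\|\nabla v\|_{L^2(K^+)}$ and $Y=h^{-1/2}\|[v]\|_{L^2(F)}$, one has $a_F(v,v)\ge cX^2+c\beta_0Y^2-C(1+|\beta_1|)XY$ and $X^2+Y^2\ge ch^{d-2}o_F(v)^2$.

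Unless stated otherwise, constants depend only on $d,k,\kappa,\beta_0,\beta_1$.

\begin{theorem}\label{thBE}
There is a constant $\mu_0$ with the following property. If
\[
\cL h\le1/\mu_0\qquad\text{and}\qquad\tau_n\ge\mu_0h^2\quad\text{for all }n,
\]
then each step of \eqref{BE} has a solution. If moreover $c_1\le u_0\le c_2$, every solution satisfies
\[
c_1\le u_h^n(x)\le c_2\qquad\text{for all }x\in\Omega\text{ and all }n\ge d/2 .
\]
\end{theorem}

\subsection{The linear problem}
In this subsection the mesh covers $\R^d$. A bilinear form $\cB=\sum_F(a_F+b_F)$ is called \emph{admissible} if the $a_F$ satisfy \eqref{aF} and
\begin{equation}\label{bF}
|b_F(u,v)|\le C\cL h^{d-1}\big(|u|_F\,o_F(v)+o_F(u)\,|v|_F\big).
\end{equation}
It is \emph{conservative} if \eqref{bF} holds without the last product. The transpose of an admissible form is admissible. Measuring length in units of $\ell$ and time in units of $\ell^2$ preserves all assumptions, with $h$ replaced by $h/\ell$ and $\cL$ by $\cL\ell$.

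Since $\cB(v,v)\ge-C\cL^2\|v\|^2$, for small $\cL^2\tau$ we can define $w=R_\tau v\in V_h\cap L^2$ by
\[
(w-v,\phi)+\tau\cB(w,\phi)=0\qquad\forall\phi\in V_h\cap L^2 .
\]
We identify operators with their kernels with respect to $dm$, and inequalities between operators are inequalities between kernels. We call $E=R_{h^2}$ an \emph{elementary step}. The symbol $G_j$ stands for any product of $j\ge1$ elementary steps, whose forms may all be different, and $s=jh^2$ is the elapsed time.

\begin{lemma}\label{lemU}
There is $\epsilon_1>0$ such that, if $\cL h\le\epsilon_1$ and $0\le\lambda\le\epsilon_1/h$,
\[
|G_j(x,y)|\le Cs^{-d/2}\exp\big(-\lambda|x-y|+C(\lambda^2+\cL^2)s\big).
\]
\end{lemma}

\begin{lemma}\label{lemL}
For each $L\ge1$ there are $c_L>0$ and $j_L$ such that, for conservative forms,
\[
G_j(x,y)\ge c_Ls^{-d/2}\qquad\text{if }\ |x-y|\le L\sqrt s,\quad j\ge j_L,\quad\cL^2s\le1/j_L .
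\]
\end{lemma}

The proofs are given in Appendix \ref{appB}. Taking $\lambda=\epsilon_1/\sqrt s$ in Lemma \ref{lemU} shows that $G_j$ has norm at most $Ce^{C\cL^2s}$ on $L^1$ and on $L^\infty$. For conservative forms, testing with the indicators of large unions of cells gives
\begin{equation}\label{mass}
\int G_j(x,y)\,dm(x)=1 .
\end{equation}
The lemmas leave the sign of $G_j$ undetermined for small $j$ and for $|x-y|\gg\sqrt s$. For long steps this gap can be closed.

\begin{theorem}\label{thLin}
There are $\Lambda,\lambda_1>0$ with the following property. Let $T_n$ be a product of $n$ operators $R_\tau$ with conservative, possibly different, forms. Put $r=|x-y|/\sqrt\tau$ and
\[
\delta=h/\sqrt\tau+\cL\sqrt\tau .
\]
If $\delta$ is below a threshold depending on $n$, and in {\rm(iii)} also on $L$, then
\begin{enumerate}
\item[(i)] $\tau^{d/2}T_n(x,y)\ge c(n)e^{-\Lambda r}>0$ if $n\ge d/2$;
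\item[(ii)] $\tau^{d/2}|T_n(x,y)|\le C(n)e^{-\lambda_1r}$ if $n>d/2$;
\item[(iii)] $(n\tau)^{d/2}T_n(x,y)\ge c_L'$ if $n\ge d+8$ and $r\le L\sqrt n$, where $c_L'>0$ depends on $L$ but not on $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Rescale so that $\tau=1$. We write $o(1)$ for quantities that tend to zero with $\delta=h+\cL$, uniformly in all other data. The constants $c,C$ may depend on $n$.

\smallskip
{\sl Step 1.} Reduction to elementary steps. Let $\theta=1-h^2$. The equation for $w=R_\tau v$ can be written as $w=E(\theta w+h^2v)$. Hence
\begin{equation}\label{series}
R_\tau=h^2\sum_{j\ge1}\theta^{j-1}E^j,
\end{equation}
and the series converges on $L^1$, $L^2$ and $L^\infty$ for small $\delta$. Thus $T_n$ is an average of products $G_j$. Those of length $j\ge n$ have total weight
\[
\pi_j=\binom{j-1}{n-1}h^{2n}\theta^{j-n}\le Ch^2s^{n-1}e^{-s}.
\]
Fix $\lambda_1$, independently of $n$, so that the term $C(\lambda_1^2+\cL^2)s$ in Lemma \ref{lemU} is at most $s/2$ for small $\delta$. The terms of length $j$ then contribute at most
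\begin{equation}\label{dom}
Ch^2s^{n-1-d/2}e^{-s/2}e^{-\lambda_1r}
\end{equation}
in absolute value. Summation gives (ii).

Under the weights $\pi_j$, the variable $s$ has mean $n$ and variance at most $n$. For $n\ge8$ the range $|s-n|\le n/2$ therefore has weight at least $\frac12$. If $r\le L\sqrt n$, it contributes at least $\frac12c_{2L}(2n)^{-d/2}$ by Lemma \ref{lemL}. By \eqref{dom}, the terms with $s$ outside a suitable interval $[s_0,s_1]\subset(0,\infty)$ contribute less than half of this amount in absolute value. The remaining terms are positive for small $\delta$, again by Lemma \ref{lemL}. This proves (iii).

\smallskip
{\sl Step 2.} The negative parts. By Lemma \ref{lemL} there is $c_0>0$, independent of $n$, such that for small $\delta$
\begin{equation}\label{near}
G_j\ge c_0\qquad\text{if }r\le2,\ \tfrac12\le s\le1 .
\end{equation}
Choose $\Lambda\ge1$ with $c_0\kappa^{-1}|B_{1/2}|e^{\Lambda/2}\ge16$, where $B_{1/2}$ is a ball of radius $\frac12$. Define the kernel
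\[
\Phi(x,y)=\frac{c_0}{12}e^{-\Lambda|x-y|}.
\]
Lemma \ref{lemU} with $\lambda=3\Lambda+\epsilon_1/(2\sqrt s)$ gives
\begin{equation}\label{thin}
|G_j|\le Cs^{-d/2}e^{-3\Lambda r-cr/\sqrt s}\qquad(s\le n).
\end{equation}
For fixed $s_0>0$ and $s_0\le s\le n$, Lemma \ref{lemL} shows that $G_j>0$ for $r$ up to a radius that tends to infinity as $\delta\to0$. Together with \eqref{thin}, this bounds the negative part:
\begin{equation}\label{neg}
(G_j)_-\le o(1)\,e^{-2\Lambda r}\qquad(s_0\le s\le n).
\end{equation}

\smallskip
{\sl Step 3.} A positive factorization. Consider one factor $R_\tau$. Put $J=\lfloor h^{-2}\rfloor$, $G=E^J$ and $\vartheta=\theta^J$, so that $\frac14\le\vartheta\le\frac12$ for small $h$. Grouping the terms of \eqref{series} gives
\begin{equation}\label{split}
R_\tau=\Sigma(I+W),\qquad\Sigma=h^2\sum_{j=1}^J\theta^{j-1}E^j,\qquad I+W=(I-\vartheta G)^{-1},
\end{equation}
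as operators on $L^1$. We have
\[
(I-\vartheta G)(I+\Phi)=I-H,\qquad H=\vartheta G+\vartheta G\Phi-\Phi,
\]
and we claim that
\begin{equation}\label{H}
\Phi\le H\le C\Phi .
\end{equation}
The upper bound follows from \eqref{thin}. By \eqref{neg}, both $G_-$ and $G_-\Phi$ are at most $o(1)\Phi$. For $r\le2$, \eqref{near} now gives $H\ge c_0/4-c_0/12-o(1)\ge\Phi$. For $r>2$, take the ball of radius $\frac12$ centered on the segment from $x$ to $y$, at distance one from $x$. Its points $z$ satisfy $G(x,z)\ge c_0$ and $\Phi(z,y)\ge e^{\Lambda/2}\Phi(x,y)$. By the choice of $\Lambda$, $\vartheta G\Phi\ge(4-o(1))\Phi$, and \eqref{H} follows.

By \eqref{mass}, $\int H(x,y)\,dm(x)\le\vartheta$. Hence $Z=\sum_{l\ge0}H^l$ converges on $L^1$, and $I+W=(I+\Phi)Z$. Therefore
\[
W=(\Phi+H)Z,\qquad HZ=H+HZH .
\]
With \eqref{H}, this yields
\begin{equation}\label{W}
\Psi\le W\le C\Psi,\qquad\Psi:=\Phi+\Phi Z\Phi .
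\end{equation}
Since $Z$ preserves nonnegativity, $\Psi$ inherits from $\Phi$ the inequality
\begin{equation}\label{Harn}
\Psi(x',y')\le e^{\Lambda(|x-x'|+|y-y'|)}\Psi(x,y).
\end{equation}

\smallskip
{\sl Step 4.} Multiplication by $\Sigma$. Now let $\Sigma$ belong to any of the $n$ factors. Write $\Sigma=\Sigma'-\Sigma''$, collecting the positive and the negative parts of the kernels $E^j$. By \eqref{near}, $\Sigma'\ge c$ for $r\le1$. By \eqref{thin}, the integrals of $|E^j|e^{\Lambda r}$ in $x$ and in $y$ are bounded for $j\le J$. The integrals of $\Sigma'e^{\Lambda r}$ are thus bounded. Those of $\Sigma''e^{\Lambda r}$ are at most $Cs_0+o(1)$ for every $s_0$, by \eqref{neg}, and so they are $o(1)$. In view of \eqref{Harn},
\[
c\Psi\le\Sigma'\Psi\le C\Psi,\qquad\Sigma''\Psi\le o(1)\Psi,
\]
and the same holds for multiplication on the right. Consequently, a kernel lying between two fixed positive multiples of $\Psi$ keeps this property, with other multiples, when it is multiplied by $\Sigma$ on either side. Starting from \eqref{W}, we obtain
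\begin{equation}\label{SWS}
\Sigma\cdots\Sigma\,W\,\Sigma\cdots\Sigma\ge c\Psi\ge c\Phi
\end{equation}
for any arrangement of at most $n$ factors of the type $\Sigma$.

\smallskip
{\sl Step 5.} The product $X=\Sigma_1\cdots\Sigma_n$. We show that $n\ge d/2$ implies
\begin{equation}\label{X}
X\ge-o(1)\Phi .
\end{equation}
The kernel $X$ is a nonnegative combination of products $G_j$ with $s\le n$. The total weight of those of length $j$ is at most $h^2s^{n-1}$, and it is at least $ch^2s^{n-1}$ when $n\le j\le J$.

Let $j_*\ge n$ exceed the threshold of Lemma \ref{lemL} for $L=1$, and put $\rho=r+\sqrt{j_*}\,h$. Suppose first that $\rho$ is small. The terms with $s\ge\rho^2$ are positive, and they contribute at least
\[
c\int_{2\rho^2}^{1/2}s^{n-d/2-1}\,ds .
\]
Since $s\ge h^2$, we have $e^{-cr/\sqrt s}\le Ce^{-c\rho/\sqrt s}$. So by \eqref{thin} the other terms contribute at most
\[
C\sum_{s<\rho^2}h^2s^{n-1-d/2}e^{-c\rho/\sqrt s}\le C\rho^{2n-d}
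\]
in absolute value. As $\rho\to0$, the first quantity dominates the second; when $2n=d$ it does so by a logarithm. Hence there is $r_0>0$ such that $X\ge0$ for $r\le r_0$ and small $\delta$.

For $r>r_0$, the terms with $s\le s_0$ contribute at most $Cs_0e^{-3\Lambda r}$ by \eqref{thin}, and \eqref{neg} applies to the rest. Since $s_0$ is arbitrary, \eqref{X} follows.

\smallskip
{\sl Step 6.} Conclusion. Expand $T_n=\prod_i\Sigma_i(I+W_i)$. One term is $X$. Each of the others is a product of one or more kernels of the form \eqref{SWS}, and is nonnegative. A term with exactly one $W_i$ is at least $c\Phi$. Thus $T_n\ge(c-o(1))\Phi$, which is (i).
\end{proof}

\subsection{Application to the nonlinear equation}
\begin{proof}[Proof of Theorem \ref{thBE}]
{\sl Step 1.} Linearization. Let $u_h^n$ solve \eqref{BE}, and put $w^n=u_h^n-c_1$. There are measurable coefficients, bounded by $\cL$, such that
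\[
f(u_h^n)-f(c_1)=\mathbf b\,w^n,\qquad\hat f-f(c_1)\cdot\nu=b^-(w^n)^-+b^+(w^n)^+ .
\]
Freeze these coefficients and $A(x,u_h^n)$. The forms $a$ and $b$ vanish when their trial argument is constant, so
\begin{equation}\label{lin}
(w^n-w^{n-1},v)+\tau_n\cB_n(w^n,v)=0\qquad\forall v\in V_h
\end{equation}
with a conservative form $\cB_n$. The same is true for $c_2-u_h^n$. We extend the mesh and the coefficients periodically. For small $\cL^2\tau$ the periodic linear problem is uniquely solvable, and its solution is obtained by applying the kernel $R_\tau$ to the periodic data.

\smallskip
{\sl Step 2.} The step $\tau_*=\mu_0h^2$. For this step, $\delta\le2\mu_0^{-1/2}$. Let $n_0=\lceil d/2\rceil$, and take $\mu_0$ so large that Theorem \ref{thLin}(i) applies for $n_0\le n<2n_0$. Splitting longer products into such blocks, we see that every product of at least $n_0$ operators $R_{\tau_*}$ is nonnegative. It conserves mass, so it is a contraction on $L^1(\Omega,dm)$. The shorter products are bounded on this space by \eqref{series}.

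\smallskip
{\sl Step 3.} Larger steps. Let $R$ be the operator $R_{\tau_*}$ of the form $\cB_n$, and let $\theta_n=1-\tau_*/\tau_n\in[0,1)$. Equation \eqref{lin} says that $w^n=R(\theta_nw^n+(1-\theta_n)w^{n-1})$. The powers of $R$ are bounded, so
\begin{equation}\label{big}
w^n=(1-\theta_n)\sum_{j\ge1}\theta_n^{j-1}R^jw^{n-1}.
\end{equation}
Thus $w^n$ is an average of products of at least $n$ operators $R_{\tau_*}$, applied to $u_0-c_1\ge0$. It is nonnegative for $n\ge n_0$. The upper bound is proved in the same way.

\smallskip
{\sl Step 4.} Existence. By \eqref{big}, every solution satisfies $\|w^n\|_{L^1}\le C\|w^{n-1}\|_{L^1}$, whatever the sign of $w^{n-1}$. This bound is uniform along the homotopy $(\sigma A+(1-\sigma)I,\sigma f,\sigma\hat f)$, $0\le\sigma\le1$. At $\sigma=0$ the system is linear and invertible. Invariance of the Brouwer degree gives a solution at $\sigma=1$.
\end{proof}

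\begin{remark}
The proof is unchanged if $A$ is evaluated at $u_h^{n-1}$. When $f$ and $\hat f$ are linear, each step is then a single linear solve. In three dimensions, splitting the first step into two halves, each at least $\mu_0h^2$, gives the bounds at all the original time levels.
\end{remark}

\section{MPS schemes of arbitrary order in time}\label{secHO}

\subsection{The extrapolated scheme}
Given integers $N_1<\dots<N_p$, one step of length $\tau$ is computed as follows.
\begin{enumerate}
\item For $i=1,\dots,p$, start from $u_h^{n-1}$ and take $N_i$ steps of \eqref{BE} of length $\tau/N_i$. Call the result $U_i$.
\item Set
\begin{equation}\label{extra}
u_h^n=\sum_{i=1}^p\omega_iU_i,\qquad\omega_i=\prod_{l\ne i}\frac{N_i}{N_i-N_l}.
\end{equation}
\end{enumerate}
This is polynomial extrapolation in $1/N$. It is a diagonally implicit Runge--Kutta method of classical order $p$ \cite[Section II.9]{HNW93}. The weights sum to one and alternate in sign.

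\begin{theorem}\label{thHO}
For every odd $p\ge3$ there are integers $N_1<\dots<N_p$ and a constant $\mu_0$, depending only on $p,d,k,\kappa,\beta_0,\beta_1$, with the following property. If
\begin{equation}\label{CFL}
\tau\ge\mu_0h^2\qquad\text{and}\qquad\cL^2\tau\le1/\mu_0,
\end{equation}
then all substeps are solvable. If moreover $c_1\le u_0\le c_2$, every solution of \eqref{extra} satisfies $c_1\le u_h^n(x)\le c_2$ for all $x\in\Omega$ and all $n\ge1$.
\end{theorem}

\begin{proof}
We choose the $N_i$ first, and then $\mu_0$ so large that Theorem \ref{thBE} and the parts of Theorem \ref{thLin} used below apply to all the substeps. By \eqref{lin},
\[
U_i-c_1=T^{(i)}(u_h^{n-1}-c_1),
\]
where $T^{(i)}$ is a product of $N_i$ operators $R_{\tau/N_i}$. The same holds for $c_2-U_i$, with other forms. It suffices to show that $\sum_i\omega_iT^{(i)}\ge0$ for every choice of conservative forms. Rescale so that $\tau=1$, and put $r=|x-y|$.

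\smallskip
{\sl Step 1.} The coarse branches. Take $N_1=d$. Take $N_2<\dots<N_{p-1}$ larger than $N_1$, with $\lambda_1\sqrt{N_2}\ge\Lambda\sqrt d+1$. By Theorem \ref{thLin}(i) and (ii),
\begin{equation}\label{br}
T^{(1)}\ge ce^{-\Lambda\sqrt d\,r},\qquad|T^{(i)}|\le Ce^{-(\Lambda\sqrt d+1)r}\quad(1<i<p),
\end{equation}
with constants independent of $N_p$. Since $p$ is odd, $\omega_1>0$. For all $N_p\ge2N_{p-1}$, formula \eqref{extra} gives
\[
\omega_1\ge\frac c{N_p},\qquad|\omega_i|\le\frac C{N_p}\quad(1<i<p),\qquad\omega_p\ge1 .
\]

\smallskip
{\sl Step 2.} Large distances. By \eqref{br} there is $L\ge1$, independent of $N_p$, such that
\[
\omega_1T^{(1)}\ge\sum_{1<i<p}|\omega_i|\,|T^{(i)}|\qquad\text{for }r\ge L .
\]
Also $T^{(p)}\ge0$ by Theorem \ref{thLin}(i). So the full sum is nonnegative for $r\ge L$.

\smallskip
{\sl Step 3.} Bounded distances. For $r\le L$ and $N_p\ge d+8$, Theorem \ref{thLin}(iii) gives $T^{(p)}\ge c_L'$. Hence the sum is at least $c_L'-C/N_p$. It remains to fix $N_p>C/c_L'$.
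\end{proof}

\begin{remark}
If $M$ is constant and $f=0$, we may take $\cL=0$, and \eqref{CFL} puts no upper bound on $\tau$. This does not contradict the theorem of Bolley and Crouzeix \cite{BC78}. Their first order barrier concerns methods that preserve positivity for all time steps and all $M$-matrices. Our method depends on the class of operators and requires $\tau\ge\mu_0h^2$.
\end{remark}

\subsection{Accuracy}
The next result shows that, for linear equations, the order in time is attained uniformly in $h$.

\begin{theorem}\label{thErr}
Let $M$, $A=A(x)$ and $u_0$ be smooth, and let $f$ and $\hat f$ be linear. Under \eqref{CFL}, the scheme of Theorem \ref{thHO} satisfies
\[
\max_{n\tau\le t_*}\|u_h^n-u(n\tau)\|\le C(h^{k+1}+\tau^p),
\]
where $C$ depends on the data, $p$ and $t_*$, but not on $h$ or $\tau$.
\end{theorem}

\begin{proof}
Both solutions are bounded, so we may assume that $\tau$ is small. Write the equation as $u_t+\cA u=0$, let $\cA_h$ be the DDG operator, and let $\Pi$ be the $L^2(dm)$ projection onto $V_h$. For a large fixed $\lambda$, define the elliptic projection by $(\lambda+\cA_h)\cP v=\Pi(\lambda+\cA)v$. The form is coercive, consistent and adjoint consistent; the $\beta_1$ term vanishes for continuous test functions. The usual duality argument \cite{ABCM02} gives $\|v-\cP v\|\le Ch^{k+1}\|v\|_{H^{k+3}}$.

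Let $S_h$ be the operator of one step \eqref{extra}, and $S$ its analogue with $\cA$ in place of $\cA_h$. Since $S_h$ is nonnegative and preserves constants and mass, it is a contraction on $L^2(dm)$. For a substep $\tau'$ and $R=(I+\tau'\cA)^{-1}$, a direct calculation gives
\[
\cP Rv-R_{\tau'}\cP v=\tau'R_{\tau'}(I-\cP)(\lambda+\cA)Rv .
\]
The operator $R$ is uniformly bounded on each Sobolev space, so $\|\cP Sv-S_h\cP v\|\le C\tau h^{k+1}$ for smooth $v$. Next, $\sum_i\omega_i(1+z/N_i)^{-N_i}=e^{-z}+O(z^{p+1})$. Hence $Su(t)-u(t+\tau)=O(\tau^{p+1})$ in each Sobolev norm. The error $e^n=u_h^n-\cP u(n\tau)$ therefore satisfies
\[
\|e^n\|\le\|e^{n-1}\|+C\tau(h^{k+1}+\tau^p),\qquad\|e^0\|\le Ch^{k+1},
\]
and the result follows by summation.
\end{proof}

\section{Necessity of the restrictions}\label{secSharp}
We take $M=1$, $f=0$ and uniform meshes of cubes. Here $h=h_F$ is the side of a cube, and $\mu=\tau/h^2$.

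\begin{theorem}\label{thSharp}
{\rm(i)} Let $d=1$, $A=1$ and $k\ge2$. There is $\mu_1>0$, independent of $h$, such that for $0<n\mu\le\mu_1$ both \eqref{BE} and \eqref{extra} produce negative values at level $n$ when $u_0$ is the indicator of a cell.

{\rm(ii)} Let $1\le n<d/2$, and use $Q^k$ elements with $\beta_1=0$. There is a constant diagonal matrix $A>0$ such that, for every sufficiently large $\mu$ and all sufficiently fine meshes, \eqref{BE} produces negative values at level $n$ from some bounded $u_0\ge0$.
\end{theorem}

\begin{proof}
Rescale so that $h=1$.

(i) Let $u_0$ be the indicator of $(-1,0)$. Let $\phi=(x-\epsilon)^2$ on $(0,1)$ and $\phi=0$ elsewhere, with $\epsilon=1/(2\beta_0)$. Only the face $x=0$ contributes to $a(u_0,\phi)$, which equals $\epsilon-\beta_0\epsilon^2=1/(4\beta_0)$. For either method,
\[
(u_h^n,\phi)=-\frac{n\mu}{4\beta_0}+O(n^2\mu^2).
\]
This is negative for small $n\mu$, although $\phi\ge0$.

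(ii) Take $A=\operatorname{diag}(1,\dots,1,\epsilon)$. For diagonal tensors on this mesh, the value of $\beta_0$ needed for \eqref{aF} does not depend on $\epsilon$. The DDG operator is a sum of one dimensional symmetric operators. Let $p_t(x,y)$ be the kernel of the one dimensional semidiscrete solution operator on $\R$, and put $g(t)=\int_0^1p_t(x,x)\,dx$.

By \eqref{aF}, the lowest eigenvalue on Bloch waves $v(x+1)=e^{i\zeta}v(x)$ is comparable to $\zeta^2$ for $|\zeta|\le\pi$. Integrating the trace over $\zeta$ gives $g(t)\simeq(1+t)^{-1/2}$. Moreover $|p_t|\le Cg(t)$, by the Cauchy--Schwarz and inverse inequalities. The kernel $p_0$ is that of the $L^2$ projection. It takes negative values, since $p_0(0^+,\cdot)$ has integral one and first moment zero on $(0,1)$. So there are $\xi,\eta\in(0,1)$ and $t_0>0$ with $p_t(\xi,\eta)\le-c$ for $t\le t_0$.

We have
\[
(n-1)!\,\mu^nR_\mu^n=\int_0^\infty t^{n-1}e^{-t/\mu}e^{-t\cA_h}\Pi\,dt .
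\]
Evaluate this kernel at $((x',\xi),(x',\eta))$ and integrate over $x'\in(0,1)^{d-1}$. Since $2n<d$, as $\mu\to\infty$ the result converges to
\[
\int_0^\infty t^{n-1}g(t)^{d-1}p_{\epsilon t}(\xi,\eta)\,dt
\le-c\int_0^{t_0/\epsilon}\frac{t^{n-1}\,dt}{(1+t)^{(d-1)/2}}+C\epsilon^{(d-1)/2-n}.
\]
This is negative for small $\epsilon$. Indeed, if $2n<d-1$ the last term tends to zero, and if $2n=d-1$ the integral diverges while the last term is constant. Fix such an $\epsilon$. For every large $\mu$, the kernel of $R_\mu^n$ is then negative at some pair $(x,y)$ of interior points of cells. It decays exponentially, so it remains negative there after periodization on a box with sufficiently many cells. Take for $u_0$ the indicator of a small ball about $y$.
\end{proof}

\section{Concluding remarks}\label{secEnd}
Implicit DDG schemes for uniformly parabolic problems of the form \eqref{md} need no limiter once the time step exceeds a fixed multiple of $h^2$. Under the conditions stated above, this is true for every degree and for suitable time discretizations of arbitrarily high order. The proof of the bounds uses only \eqref{aF} and \eqref{bF}, so it also applies to other DG methods with these properties.

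Positive definiteness cannot simply be dropped: for $A=0$ and $f=0$ the scheme returns the projection of $u_0$, which may violate the bounds. Explicit values of $\mu_0$ and of the integers $N_i$, and an extension to strongly graded meshes, remain open.

\appendix
\section{Regularity of discrete solutions}\label{appA}
Let $Dv$ be the function equal to $h^{-1}\max_{F\subset\partial K}o_F(v)$ on each cell $K$. Then $\|Dv\|^2\simeq h^{d-2}\sum_Fo_F(v)^2$. If $\chi\ge0$ is constant on cells, then
\[
o_F\big((\chi^2-|\chi|_F^2)v\big)\le4|\chi|_F\,o_F(\chi)\,|v|_F .
\]
With \eqref{aF}, \eqref{bF} and Young's inequality, this gives
\begin{equation}\label{energy}
\cB(v,\chi^2v)\ge h^{d-2}\sum_F\Big(c|\chi|_F^2o_F(v)^2-C\big(o_F(\chi)^2+\cL^2h^2|\chi|_F^2\big)|v|_F^2\Big).
\end{equation}

A \emph{discrete solution} is a sequence $v^j=E_jv^{j-1}$ of elementary steps with arbitrary admissible forms. We regard it as the function equal to $v^j$ for $(j-1)h^2<t\le jh^2$. Write $Q_r=(t-r^2,t]\times B(x,r)$, where $t$ is a time level, and let $\langle v\rangle_r$ be the Lebesgue mean of $v$ over $Q_r$.

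We use the following results of Nash and Moser \cite{Na58,Mo64}. Let $A_*(t,x)$ be measurable and symmetric, with eigenvalues between two positive constants. A weak solution of
\begin{equation}\label{limit}
\partial_tw=\nabla\cdot(A_*\nabla w)
\end{equation}
in $Q_1$ is continuous and satisfies
\begin{equation}\label{NM}
\osc_{Q_\theta}w\le C_1\theta^{\alpha_0}\langle w^2\rangle_1^{1/2}\qquad(0<\theta\le\tfrac12),
\end{equation}
where $C_1$ and $\alpha_0>0$ depend only on $d$ and those constants. By Harnack's inequality, a nonnegative solution on a strip that is positive at one point is positive everywhere at later times.

\begin{lemma}\label{lemComp}
Consider a sequence of discrete solutions $v_l$ with $h_l\to0$ and $\cL_l\to0$; the meshes, weights and forms may vary with $l$. Let $\gamma_l$ be constants with $\cL_l\gamma_l\to0$, and suppose that $w_l=v_l-\gamma_l$ is bounded in $L^2(Q)$, where $Q=(t',t'']\times B$. Then a subsequence converges in $L^2$ on every cylinder $(t'+\epsilon,t'']\times B'$, $B'\Subset B$, to a weak solution of \eqref{limit}. The ellipticity constants of $A_*$ depend only on $d,k,\kappa,\beta_0,\beta_1$.
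\end{lemma}

\begin{proof}
We pass to subsequences freely, and work on the smaller cylinders. The weights $M_l$ converge uniformly there to a constant $M_*\in[\kappa^{-1},\kappa]$. For smooth $\phi$, let $\bar\phi$ be the cellwise constant function with the values $\phi_K=\phi(x_K)$ at the barycenters.

\smallskip
{\sl Step 1.} Compactness. Omitting the index $l$, the equation for $w_l$ is
\begin{equation}\label{weq}
h^{-2}(w^j-w^{j-1},\psi)+\cB_j(w^j,\psi)=-\cB_j(\gamma,\psi),\qquad\psi\in V_h,
\end{equation}
and the right side is bounded by $o(1)\int D\psi$. Take $\psi=\bar\chi^2w^j$, with a smooth cutoff $\chi(t,x)$ evaluated at $t=jh^2$. Use \eqref{energy} and $2w^j(w^j-w^{j-1})\ge(w^j)^2-(w^{j-1})^2$, and sum over $j$. This bounds $Dw_l$ in $L^2$. Hence spatial translation by $\xi$ changes $w_l$ by $O(|\xi|+h_l)$ in $L^2$. By \eqref{weq}, for each test function $\phi(x)$ the functions $t\mapsto(w_l(t),\bar\phi)$ have uniformly bounded variation. These two facts give strong convergence $w_l\to w$ in $L^2$.

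Let $\Gamma$ be the weak limit of $Dw_l$. The distributional gradient of $w_l$, including its jumps, has mass at most $C\int_KDw_l$ on each closed cell $K$. Therefore $\nabla w\in L^2$ and $|\nabla w|\le C\Gamma$.

\smallskip
{\sl Step 2.} The limit flux. Put $q_F=a_F(w_l,1_{K^+})$ and
\[
\sigma_l=\sum_Fq_F\,(x_{K^+}-x_{K^-})\frac{1_{\omega_F}}{|\omega_F|}.
\]
Then $|\sigma_l|\le CDw_l$, so $\sigma_l\rightharpoonup\sigma$ with $|\sigma|\le C\Gamma$. Since $a_F$ vanishes on constants, $a_F(w_l,\bar\phi)=q_F(\phi_{K^+}-\phi_{K^-})$. Taking $\psi=\bar\phi$ in \eqref{weq} and passing to the limit, we find $M_*\partial_tw=\nabla\cdot\sigma$.

\smallskip
{\sl Step 3.} Ellipticity. Let $\phi(t,x)\ge0$ be smooth and compactly supported in the interior of $Q$. By \eqref{aF},
\[
a_F(w_l,\bar\phi w_l)=\phi_{K^-}a_F(w_l,w_l)+(\phi_{K^+}-\phi_{K^-})\big(q_Fw_l(x_{K^+})+O(h^{d-2}o_F(w_l)^2)\big).
\]
Take $\psi=\bar\phi w^j$ in \eqref{weq} and sum over $j$. The terms containing $b_F$ tend to zero, and we obtain
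\[
c\iint\phi\,(Dw_l)^2\le\frac12\iint M_lw_l^2\,\partial_t\phi-\iint w_l\,\sigma_l\cdot\nabla\phi+o(1).
\]
The right side converges because $w_l$ converges strongly. Testing $M_*\partial_tw=\nabla\cdot\sigma$ with $\phi w$ shows that its limit is $\iint\phi\,\sigma\cdot\nabla w$. By weak lower semicontinuity,
\[
\sigma\cdot\nabla w\ge c\Gamma^2\ge c'\big(|\sigma|^2+|\nabla w|^2\big)\qquad\text{a.e.}
\]
Where $\xi=\nabla w\ne0$, set
\[
M_*A_*=I-\frac{\xi\xi^\top}{|\xi|^2}+\frac{\sigma\sigma^\top}{\sigma\cdot\xi}.
\]
This matrix is symmetric and nonnegative, and it maps $\xi$ to $\sigma$. Its norm is at most $1+1/c'$, and its determinant is $\sigma\cdot\xi/|\xi|^2\ge c'$. Where $\nabla w=0$ we have $\sigma=0$, and we set $A_*=I$. Then $w$ solves \eqref{limit}.
\end{proof}

\begin{lemma}\label{lemHolder}
There are $\alpha,\epsilon_0>0$ such that every discrete solution defined on $Q_r$ satisfies
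\[
|v(t,x)-\langle v\rangle_\rho|\le C(\rho/r)^\alpha\langle v^2\rangle_r^{1/2}\qquad\text{if }2h\le\rho\le r,\quad\cL r\le\epsilon_0 .
\]
\end{lemma}

\begin{proof}
Define
\[
e(\rho)=\big\langle(v-\langle v\rangle_\rho)^2\big\rangle_\rho^{1/2}+(\cL\rho)^{1/2}|\langle v\rangle_\rho| .
\]
Fix $\theta\le\frac12$ with $C_1\theta^{\alpha_0}+\theta^{1/2}<\frac12$. We claim that $e(\theta\rho)\le\frac12e(\rho)$ whenever $h/\rho$ and $\cL\rho$ are below a fixed constant. Otherwise, after rescaling, there is a sequence with $\rho=1$, $h\to0$, $\cL\to0$, $e(1)=1$ and $e(\theta)>\frac12$. Lemma \ref{lemComp} applies with $\gamma=\langle v\rangle_1$, since $\cL|\gamma|\le\cL^{1/2}$. By \eqref{NM}, the first term of $e(\theta)$ has upper limit at most $C_1\theta^{\alpha_0}$. The second is at most $\theta^{1/2}(1+C\theta^{-(d+2)/2}\cL^{1/2})$. This contradicts the choice of $\theta$.

Iterating the claim gives $e(\rho)\le C(\rho/r)^\alpha\langle v^2\rangle_r^{1/2}$ for $2h\le\rho\le r$, with $\theta^\alpha=\frac12$. We have $|\langle v\rangle_{\rho'}-\langle v\rangle_\rho|\le Ce(\rho)$ for $\rho/2\le\rho'\le\rho$. The cylinder $Q_{2h}$ contains the last time step on the cell of $x$, so an inverse inequality gives $|v(t,x)-\langle v\rangle_{2h}|\le Ce(2h)$. Summing over the dyadic scales between $2h$ and $\rho$ proves the lemma.
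\end{proof}

\section{Proofs of Lemmas \ref{lemU} and \ref{lemL}}\label{appB}

\begin{proof}[Proof of Lemma \ref{lemU}]
Put $\beta=\lambda^2+\cL^2$ and $\chi=e^{\bar\psi}$, where $\psi$ is bounded and $\lambda$-Lipschitz, and $\bar\psi$ takes on each cell the value of $\psi$ at the barycenter. By \eqref{energy}, $\cB(v,\chi^2v)\ge-C\beta\|\chi v\|^2$. For small $\epsilon_1$, each elementary step therefore satisfies
\[
\|\chi Ev\|\le e^{C\beta h^2}\|\chi v\| .
\]
Let $r=\min\{\sqrt s,\epsilon_0\beta^{-1/2}\}$, which is at least $h$ if $\epsilon_1$ is small. The weight $\chi$ varies by a bounded factor on balls of radius $r$. Apply Lemma \ref{lemHolder} with $\rho=r$, or an inverse inequality if $r<2h$. This gives
\[
\|\chi G_jv\|_{L^\infty}\le Cr^{-d/2}e^{C\beta s}\|\chi v\|\le Cs^{-d/4}e^{C\beta s}\|\chi v\|,
\]
with a larger constant in the last exponent. The adjoint of $G_j$ is a product of elementary steps for the transposed forms. So the same bound holds for $\chi G_j\chi^{-1}$ as a map from $L^1$ to $L^2$.

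For $j\ge2$, split $G_j$ into two products of comparable length. For $j=1$, write $E=E\Pi$; the projection $\Pi$ commutes with $\chi$ and has norm at most $Ch^{-d/2}$ from $L^1$ to $L^2$. In both cases
\[
\chi(x)|G_j(x,y)|\chi(y)^{-1}\le Cs^{-d/2}e^{C\beta s}.
\]
The choice $\psi(z)=\lambda\min\{|z-y|,|x-y|\}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemL}]
Suppose that the lemma fails for some $L$. After rescaling to $s=1$ and $y=0$, there is a sequence with $h_l\to0$, $\cL_l\to0$ and $x_l\to x_*$, along which $G_j(x_l,0)\le1/l$. Let $p_l(t,x)$ be the kernel, at $(x,0)$, of the product of the steps up to time $t$. It is a discrete solution with $\int p_l(t,x)\,dm(x)=1$. By Lemma \ref{lemU},
\begin{equation}\label{pl}
|p_l(t,x)|\le Ct^{-d/2}e^{-c|x|/\sqrt t}\qquad(h_l^2\le t\le1).
\end{equation}
By Lemma \ref{lemComp} and a diagonal argument, a subsequence converges to a solution $p$ of \eqref{limit} on $(0,1]\times\R^d$. The limit satisfies \eqref{pl}, and $\int p(t,x)\,dx=1/M_*$. Lemma \ref{lemHolder} compares $p_l(1,x_l)$ with its means over small fixed cylinders, uniformly in $l$. Hence $p_l(1,x_l)\to p(1,x_*)$, and so $p(1,x_*)\le0$.

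We next show that $p\ge0$. Fix $t\in(0,1]$ and a test function $g\ge0$, and extend $A_*$ by $I$ to negative times. Let $z$ solve $-\partial_tz=\nabla\cdot(A_*\nabla z)$ on $(-1,t)\times\R^d$ with $z(t)=g$. Then $z$ is bounded and nonnegative, and it is continuous at $(0,0)$. By \eqref{pl} and the energy inequality, $p\in L^2(t',t;H^1(\R^d))$ for $0<t'<t$. Therefore
\[
\int p(t)g\,dx=\int p(t')z(t')\,dx\longrightarrow\frac{z(0,0)}{M_*}\ge0\qquad\text{as }t'\to0,
\]
where the limit follows from \eqref{pl}. Thus $p\ge0$. Since $p(\frac12,\cdot)$ has positive integral, Harnack's inequality gives $p(1,x_*)>0$, a contradiction.
\end{proof}

\end{document}
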